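\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cO{{\cal O}}
\def\wt#1{\widetilde{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\def\roep #1.{\medbreak\noindent{\em #1\/}.\enspace}
\def\endroep{\par\medbreak}
\newcommand\qed{{\unskip\nobreak\hfill$\Box$\par\medbreak}}

\begin{document}

\title{\bf Surfaces with many points of high multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal number of ordinary $m$-fold points on a surface of degree $d$
is determined for $d\le 2m$, and for all large $m$ when the ratio $d/m$ is
fixed and is either an integer or large enough. In the latter cases it is
the integral part of $(d/m)^3$, and the same law holds in higher dimensions.
\end{abstract}

A singular point of a hypersurface is an ordinary $m$-fold point if its
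tangent cone is the cone over a smooth hypersurface of degree $m$.
Let $\mu_m(d)$ be the largest number of such points on a surface of degree
$d$ in $\PP^3(\CC)$ without other singularities. Apart from the trivial
range $d\le 2m-2$, only a handful of values seem to be known. For nodes they
are $4$, $16$, $31$ and $65$ in degrees three to six \cite{Be,Ba,JR}.
For triple points one has $\mu_3(5)=5$ and $\mu_3(6)=10$ \cite{EPS}, and
Stevens has classified the sextics which attain the maximum \cite{St}.

It is customary to fix $m$ and let $d$ grow. Upper bounds then come from
polar surfaces, from the spectrum and from the Miyaoka--Yau inequality
\cite{EPS,Wa}. Lower bounds come from special constructions and from
interpolation at general points \cite{AH}. These bounds do not meet, and
this note does not close the gap: it neither decides whether $\mu_3(7)$ is
$16$ or $17$, nor finds the asymptotics of $\mu_m(d)$ for any fixed $m$.

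We let the multiplicity grow with the degree, and then the problem can be
solved exactly. The upper bounds we need are the classical ones, one of them
freed from its usual hypothesis on the Kodaira dimension. For the lower bound
we follow Demailly's method of passing from Seshadri constants to vanishing
theorems (see \cite[5.1]{La}). The deep input is the recent theorem that the
Seshadri constant of many very general points is maximal \cite{OAI,It}.
It is not used when $d/m$ is an integer, nor when $d\le2m$.

The main result is that
$$
   \mu_m(d)=\left\lfloor (d/m)^3\right\rfloor
$$
for all sufficiently large $m$, if $d/m$ is a fixed positive integer or any
fixed rational number above an absolute constant. For hypersurfaces in $\PP^n$
the exponent $3$ is replaced by $n$, and the constant depends on $n$.
Proposition~\ref{main} says explicitly how large $m$ has to be. We also show
that $\mu_m(2m-1)=5$ for $m\ge3$ and $\mu_m(2m)=8$ for $m\ge4$. So the sixteen
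nodes of Kummer's quartic and the ten triple points of a sextic are the only
exceptions to the formula in degree $2m$. Finally, for every $m\geq3$ the
number $(d/m)^3$ is the threshold below which a surface cannot be irregular.

\section{Ordinary multiple points}
Throughout, $n\geq3$ and all multiplicities are at least two.
Let $X\subset\PP^n$ be a hypersurface of degree $d$ whose only singularities
are ordinary points $P_1,\ldots,P_\nu$, of multiplicities $m_1,\ldots,m_\nu$.
Having isolated singularities, $X$ is irreducible. Let $B$ be the blow-up of
$\PP^n$ in the $P_i$, with hyperplane class $H$ and exceptional divisors
$E_i$, and put $E=\sum E_i$. The strict transform $\wt X$ is a smooth member
of $|dH-\sum m_iE_i|$. We write $N$ for its normal bundle, and use the same
letter for a class on $B$ and for its restriction to $\wt X$.

Conversely, a smooth member of $|dH-mE|$ which is transversal to $E$ is the
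strict transform of a hypersurface whose singularities are exactly $\nu$
ordinary $m$-fold points. By Bertini's theorem, applied to $B$ and to $E$, the
general member of a subsystem without base points has these properties. We
denote the maximal $\nu$ by $\mu^n_m(d)$, so $\mu_m(d)=\mu^3_m(d)$.

The basic example is well known. Let $f_1,\ldots,f_n$ be forms of degree $k$
which meet transversally in $k^n$ points. On the blow-up of these points
$|kH-E|$ has no base points, and hence neither has
$|m(kH-E)+(d-km)H|$ for $d\ge km$. Therefore
\begin{equation}\label{ci}
   \mu^n_m(d)\ge k^n\qquad\mbox{for } d\ge km\;.
\end{equation}
For $d=km$ one can take the equation $g(f_1,\ldots,f_n)=0$, with $g$ a general
form of degree $m$.

\subsection{Irregularity}
The blow-up $B$ has very little cohomology, and this restricts the holomorphic
forms on $\wt X$.

\begin{lemma}\label{gysin}
Every holomorphic $(n-2)$-form $\eta$ on $\wt X$ satisfies
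$[\eta]\cup c_1(N)=0$.
\end{lemma}

\roep Proof.
Let $j\colon\wt X\to B$ be the inclusion. The Gysin image $j_*[\eta]$ has
Hodge type $(n-1,1)$. All cohomology of $B$ is of type $(p,p)$, and $n\geq3$,
so $j_*[\eta]=0$. By the self-intersection formula
$[\eta]\cup c_1(N)=j^*j_*[\eta]=0$.
\qed

\begin{proposition}\label{regular}
If $\sum m_i^n<d^n$, then $\wt X$ has no non-zero holomorphic $(n-2)$-form.
In particular, a surface with ordinary singular points and $\sum m_i^3<d^3$
has irregularity $q(\wt X)=0$.
\end{proposition}

\roep Proof.
Counting conditions gives
$$
  h^0(B,t\wt X)\ge\binom{td+n}{n}-\sum_i\binom{tm_i+n-1}{n}\;,
$$
which by assumption grows like a positive multiple of $t^n$. Restricting
repeatedly to $\wt X$ we find
$h^0(B,t\wt X)\le1+\sum_{s=1}^t h^0(\wt X,sN)$. So $h^0(\wt X,sN)$ is not
$O(s^{n-2})$, which means that $N$ is big. Some positive multiple of $N$ is
therefore of the form $A+D$, with $A$ ample and $D$ effective
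\cite[2.2.7]{La}.

Suppose that $\eta\neq0$, and put $\theta=i^{(n-2)^2}\eta\wedge\bar\eta$. This
closed form is semipositive. Its integral over $D$ is non-negative, and its
product with a K\"ahler form in the class of $A$ has positive integral. Hence
$[\theta]\cup c_1(N)>0$, contrary to Lemma~\ref{gysin}.
\qed

\roep Remark.
The inequality is sharp. For $g(f_1,\ldots,f_n)=0$ we have $\sum m_i^n=d^n$,
and $\wt X$ maps onto the smooth hypersurface $g=0$ in $\PP^{n-1}$, which
carries holomorphic $(n-2)$-forms if $m\ge n$. For triple points the
Proposition says that the discrepancy $\alpha$ of \cite[Sect.~2]{EPS}
vanishes if $\nu<d^3/27$. The hypothesis only asks that $\wt X$ has positive
top self-intersection. In this respect it resembles Nori's condition for
curves on surfaces \cite{No}.
\endroep

From now on all multiplicities are equal to $m$. For a surface we have
$H^2=d$, $H\cdot E_i=0$ and $E_i^2=-m$ on $\wt X$, and by adjunction
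\begin{equation}\label{can}
   K_{\wt X}=(d-4)H-(m-2)E=N-2(2H-E)\;.
\end{equation}

\begin{lemma}\label{ruled}
Let $n=3$. If $\wt X$ is birationally ruled over a curve of positive genus,
then $d<2m$.
\end{lemma}

\roep Proof.
Let $\Phi$ be a general fibre of the ruling and $\eta$ the pull-back of a
non-zero holomorphic form on the base. The class of $\eta\wedge\bar\eta$ is a
non-zero multiple of that of $\Phi$. So $N\cdot\Phi=0$ by Lemma~\ref{gysin}.
Put $\delta=H\cdot\Phi>0$. From $K_{\wt X}\cdot\Phi=-2$ and (\ref{can}) we get
$E\cdot\Phi=2\delta-1$. Now $N\cdot\Phi=0$ reads $d\delta=m(2\delta-1)$, so
$d<2m$.
\qed

\subsection{Upper bounds}
The first bound is the classical polar bound, which does not require the
points to be ordinary.

\begin{lemma}\label{polar}
A hypersurface of degree $d$ in $\PP^n$ with isolated singularities has at most
$$
   \frac{d(d-1)^{n-1}}{m(m-1)^{n-1}}
$$
points of multiplicity at least $m$.
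\end{lemma}

\roep Proof.
The base locus of the system of first polars is the singular set, which is
finite. So $n-1$ general polars meet the hypersurface in a finite set. At a
point of multiplicity at least $m$ every polar has multiplicity at least
$m-1$, and the local intersection number is at least $m(m-1)^{n-1}$. Now apply
B\'ezout's theorem.
\qed

For surfaces of non-negative Kodaira dimension the next bound is an immediate
case of the Miyaoka--Yau inequality; see \cite{Wa} for refinements. Lemma
\ref{ruled} removes the hypothesis.

\begin{lemma}\label{bmy}
For $m\ge3$ and $d\ge2m$ one has
$$
   \mu_m(d)\le\frac{d(d-1)^2}{(m+1)m(m-2)}\;.
$$
\end{lemma}

\roep Proof.
By (\ref{can}) we have $c_1^2(\wt X)=d(d-4)^2-\nu m(m-2)^2$. Topologically
$\wt X$ is obtained from a smooth surface of degree $d$ by replacing $\nu$
Milnor fibres, of Euler number $(m-1)^3+1$, by neighbourhoods of plane curves,
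of Euler number $3m-m^2$. So $c_2(\wt X)=d(d^2-4d+6)-\nu m^2(m-2)$, and
$$
   3c_2-c_1^2=2d(d-1)^2-2\nu(m+1)m(m-2)\;.
$$
By the Miyaoka--Yau inequality and the classification of surfaces \cite{BHPV},
this number can only be negative for a surface which is birationally ruled over
a curve of genus at least two. Lemma~\ref{ruled} excludes that case.
\qed

\section{The maximal number of multiple points}

\boldmath
\subsection{Degree at most $2m$}
\unboldmath
If $d\le2m-2$, then all first polars contain the line joining two $m$-fold
points, so this line is singular. With (\ref{ci}) for $k=1$ this gives
$\mu_m(d)=1$ for $m\le d\le2m-2$. The case $m=3$ of the next statement goes
back to Gallarati, see \cite[Sect.~1]{EPS}.

\begin{proposition}\label{five}
For every $m\ge3$ one has $\mu_m(2m-1)=5$.
\end{proposition}

\roep Proof.
Let $X$ have degree $d=2m-1$. A line through three $m$-fold points would lie
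on all first polars, so no three are collinear. If four were coplanar, then
every smooth conic through them would lie on $X$, as $4m>2d$, and $X$ would
contain the plane. Six $m$-fold points would therefore lie on a twisted cubic
$C$, and $C\subset X$ because $6m>3d$. The normal bundle of $C$ is
$\cO_{\PP^1}(5)^{\oplus2}$, so along $C$ the differential of the equation of
$X$ is a section of $\cO_{\PP^1}(6m-8)^{\oplus2}$. It vanishes to order at
least $m-1$ in six points, so it is zero, and $X$ is singular along $C$. This
shows that $\nu\le5$.

For the construction we write $\PP^3$ as the space of lines in
$\CC^5/\CC(1,\ldots,1)$, and take for $P_1,\ldots,P_5$ the images of the basis
vectors. The plane $x_a=x_b$ contains the three points $P_c$ with $c\ne a,b$.
The ten lines joining the points are given by the equality of three
coordinates. On $B$ we have
$$
   dH-mE=(5H-3E)+(m-3)(2H-E)\;.
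$$

The quadrics $(x_a-x_b)(x_c-x_e)$, with four distinct indices, belong to
$|2H-E|$. They all vanish only where four coordinates agree, that is, in the
$P_i$. On each $E_i$ their restrictions span the linear forms. So $|2H-E|$ has
no base points.

Every pentagon with vertices $1,\ldots,5$ gives a member $\prod(x_a-x_b)$ of
$|5H-3E|$, the product being taken over its edges. Consider a point of $B$ not
on the strict transform of one of the ten lines. The planes $x_a=x_b$ whose
strict transforms contain it correspond to pairwise disjoint edges, so there
are at most two. These edges lie on a common pentagon, and the complementary
pentagon avoids them. The base locus of $|dH-mE|$ is therefore contained in the
ten lines. Away from these lines the general member $D$ is smooth and
transversal to $E$.

Let $L\subset B$ be the strict transform of the line $x_1=x_2=x_3$. Its normal
bundle is $\cO(-1)^{\oplus2}$, and $D\cdot L=-1$. So $L\subset D$, and along
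$L$ the differential of the equation of $D$ is a section of the trivial bundle
of rank two. This section is non-zero for the member
$$
  (x_1-x_2)(x_2-x_4)(x_4-x_3)(x_3-x_5)(x_5-x_1)
  \big((x_1-x_4)(x_2-x_5)\big)^{m-3}\;,
$$
so for general $D$ it vanishes nowhere. Thus $D$ is smooth along $L$. It is
transversal to $E$ in the points of $L\cap E$, because $L$ is. The other nine
lines are treated in the same way.
\qed

\begin{proposition}\label{eight}
For every $m\ge4$ one has $\mu_m(2m)=8$.
\end{proposition}

\roep Proof.
Eight points occur by (\ref{ci}). For $d=2m$ formula (\ref{can}) becomes
$K_{\wt X}=(m-2)(2H-E)$. As $m-2\ge2$, no curve has canonical degree $-1$, so
$\wt X$ is minimal. Moreover $K_{\wt X}^2=(m-2)^2m(8-\nu)$. If $\nu>8$, then
$\wt X$ is a minimal surface with $K^2<0$, so it is ruled over a curve of genus
at least two. This contradicts Lemma~\ref{ruled}.
\qed

\roep Remark.
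The proof shows why $\mu_2(4)=16$ and $\mu_3(6)=10$ can be larger. For $m=2$
the canonical class is zero. For $m=3$ it need not be divisible, which leaves
room for the $(-1)$-conics on which the classification in \cite{St} is built.
\endroep

\subsection{High multiplicity}
We use the following theorem \cite{OAI}, in the case of projective space.

\begin{quote}\sl
For every $n\ge3$ there is a positive integer $r_0=r_0(n)$ such that, for
every $r\ge r_0$, the class $r^{1/n}H-E$ is nef on the blow-up of $\PP^n$ in
$r$ very general points.
\end{quote}

\noindent
An explicit value for $r_0$ is given in \cite{It}.

\begin{lemma}\label{exist}
Let $r\ge r_0$ be an integer with
$$
    r<\left(\frac{d+n}{m+n-1}\right)^n\;.
$$
Then for every $\nu\le r$ there is a hypersurface of degree $d$ in $\PP^n$
whose singularities are exactly $\nu$ ordinary $m$-fold points.
\end{lemma}

\roep Proof.
Choose $r$ very general points and let $B$ be the blow-up in $\nu$ of them.
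Put $\rho=r^{1/n}$. The theorem says that the multiplicities of any curve $C$
in the $r$ points add up to at most $\rho\deg C$. This remains true for a
subset of the points, so $\rho H-E$ is nef on $B$. As $K_B=-(n+1)H+(n-1)E$, we
have
$$
  (d-1)H-mE-K_B=(m+n-1)(\rho H-E)+\big(d+n-(m+n-1)\rho\big)H\;.
$$
The last coefficient is positive by assumption, so this class is nef and big.
By the Kawamata--Viehweg theorem $H^1(B,(d-1)H-mE)=0$.

Let $I$ be the ideal sheaf of the $\nu$ points. The direct image of
$\cO_B(-mE)$ is $I^m$, so $H^1(\PP^n,I^m(d-1))=0$. For $i\ge2$ we have
$H^i(I^m(d-i))=H^i(\cO(d-i))=0$, because $I^m$ defines a finite scheme. Hence
$I^m$ is $d$-regular, and $I^m(d)$ is generated by global sections
\cite[1.8.3]{La}. So $|dH-mE|$ has no base points on $B$, and its general
member gives the required hypersurface.
\qed

\begin{proposition}\label{main}
Put $x=(d/m)^n$. The equality
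$$
    \mu^n_m(d)=\lfloor x\rfloor
$$
holds in each of the following cases.
\begin{itemize}
\item[\rm 1)] $x\ge r_0(n)$, and the distance from $x$ to the nearest integer
  is greater than $n(n-1)x/m$.
\item[\rm 2)] $d=km$ for a positive integer $k$, and $m>(n-1)(k^n+1)$.
\item[\rm 3)] $n=3$, $d=km$ for an integer $k\ge2$, and $m\ge k^3$.
\end{itemize}
In the first two cases $\lfloor x\rfloor$ is also the maximal number of points
of multiplicity at least $m$ on a hypersurface of degree $d$ with arbitrary
isolated singularities. In the first case every smaller number of ordinary
$m$-fold points occurs as well.
\end{proposition}

\roep Proof.
For $m\ge n$ the bound of Lemma~\ref{polar} is at most
\begin{equation}\label{up}
   x\left(1-\frac1m\right)^{1-n}\le\frac{xm}{m-n+1}
     =x+\frac{(n-1)x}{m-n+1}\;.
\end{equation}
In case 2) the right hand side is less than $k^n+1$, and $k^n$ points occur by
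(\ref{ci}).

In case 1) put $r=\lfloor x\rfloor$, so $r\ge r_0$. The distance to the nearest
integer is at most $1/2$, so $m>2n(n-1)$ and $m-n+1>m/2$. The right hand side
of (\ref{up}) is then less than $x+2(n-1)x/m$, and this is less than $r+1$. On
the other hand
$$
  \left(\frac{d+n}{m+n-1}\right)^n>x\left(1+\frac{n-1}m\right)^{-n}
   \ge x-\frac{n(n-1)x}{m}>r\;.
$$
By Lemma~\ref{exist} every $\nu\le r$ occurs.

In case 3) the bound of Lemma~\ref{bmy} is less than $k^3+1$ if and only if
\begin{equation}\label{quad}
   m^2-(k^3-2k^2+1)m-2k^3-k-2>0\;.
\end{equation}
For $m\ge k^3$ the left hand side is at least $(2k^2-3)k^3-k-2$, which is
positive. Again $k^3$ points occur by (\ref{ci}).
\qed

If a rational number is not an integer, then neither is its $n$-th power. So
for a fixed non-integral ratio $d/m$ with $(d/m)^n\ge r_0$, condition 1) holds
for all large $m$. Together with 2) this gives the result stated in the
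introduction. For small $k$ the inequality (\ref{quad}) gives more than 3).
For instance, $\mu_m(3m)=27$ for all $m\ge15$.

The ratio does not have to stay fixed. Given $m$ and $r\ge r_0$, consider the
degrees $d$ with $r\le x<r+1$. The gaps between consecutive values of $x$ lie
between $nr^{1-1/n}/m$ and twice that number. Condition 1) fails only in two
intervals of length $O(r/m)$, so only for a proportion $O(r/m)$ of these
degrees. As $m$ tends to infinity, the Proposition therefore determines
$\mu^n_m(d)$ for almost all $d$ in any range
$r_0^{1/n}m\le d\le M$ with $M/m\to\infty$ and $M=o(m^{1+1/n})$.

\subsection{Fixed multiplicity}
Some upper limit on $d$ in terms of $m$ is necessary. Consider the surface of
degree $m^2$ with affine equation
$$
   (u^m+1)^m+(v^m+1)^m-(w^m+1)^m=0\;,
$$
an equation in separated variables as in Chmutov's construction of nodal
surfaces. Its curve at infinity is a Fermat curve, so it has no singular points
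there. The polynomial $(u^m+1)^m$ has $m$ critical points with value $0$ and
one with value $1$. Near each of them it differs from its value by the $m$-th
power of a local coordinate. The singular points of the surface belong to the
triples of critical values $(0,0,0)$, $(1,0,1)$ and $(0,1,1)$, and all of them
are ordinary $m$-fold points. Hence
$$
   \mu_m(m^2)\ge m^3+2m\;.
$$
So for every $m$ the formula $\mu_m(km)=k^3$ fails for $k=m$, while by
Proposition~\ref{main} it holds for $k\le m^{1/3}$. We do not know where
between these limits it first breaks down.

\end{document}
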